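\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RP}{\mathbb{P}^d(\mathbb{R})}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\sz}{\sqrt{|\zeta|}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\vp{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Heat kernel estimates in complex time]{Genuinely sharp heat kernel estimates \\ in complex time \\ on compact rank-one symmetric spaces}
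\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the heat kernel of every compact rank-one symmetric space for all complex times $z$ with $0<\re z\le 1$. The kernel is bounded by an explicit expression built from a rational approximation of $\im z/\pi$, and this bound is attained, up to a constant, near every point. In a region tangent to the imaginary axis at the origin we prove a uniform asymptotic formula with small relative error, and we show that this region is essentially maximal. For real time the formula contains and refines the two-sided estimate of Nowak, Sj\"ogren and Szarek.
\end{abstract}

\maketitle

\section{Description of results} \label{sec:desc}

Let $\M$ be a compact rank-one symmetric space of dimension $d\ge2$, scaled to have diameter $\pi$, and let $\tilde d$ be the dimension of its antipodal manifolds. Write $K_t(\vp)$ for the heat kernel of $\M$ at two points whose distance is $\vp\in[0,\pi]$. Nowak, Sj\"ogren and Szarek \cite[Theorem 4.1]{NSS2}, extending their work on spheres \cite{NSS1}, proved that
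\begin{equation} \label{real}
K_t(\vp)\simeq (t+\pi-\vp)^{-(d-\tilde d-1)/2}\,t^{-d/2}\exp\Big(-\frac{\vp^2}{4t}\Big),\qquad 0<t\le1 .
\end{equation}
The constants were later made explicit in \cite{NPS}, and the companion results for Jacobi expansions, balls and simplices were completed in \cite{NSS3,Ha}. All these estimates concern real time. However, $K_z$ is holomorphic in the half-plane $\re z>0$, with the Schr\"odinger kernel as its boundary value. Our aim is to extend \eqref{real} to the whole strip $0<\re z\le1$.

Our main result is Theorem \ref{thm:main}. We describe it here for simply connected $\M$. Put $t=\re z$ and use Dirichlet's theorem to write $z=i\pi a/q+\zeta$ with $q|\zeta|\le4\sqrt t$. The fraction $a/q$ determines an arithmetic progression $\Lambda$ with step $2\pi/q$, and
\begin{equation} \label{intro}
|K_z(\vp)|\lesssim \frac1{\sqrt{q|\zeta|}}\sum_{r\in\Lambda}A(\vp,\ell_r)\Big|\exp\Big(-\frac{(\vp-r)^2}{4\zeta}\Big)\Big|+\frac{A(\vp,v)}{v\sqrt q},
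\end{equation}
where
$$
A(\vp,\ell)\simeq\big[\ell(\ell+\vp)\big]^{-(d-1)/2}(\ell+\pi-\vp)^{-(d-\tilde d-1)/2},\qquad \ell_r=\frac{|\zeta|}{|\vp-r|+\sz}.
$$
Here $v=\sz+\dist(\vp,\Lambda\cap(\vp,\pi])$, and the last term of \eqref{intro} is omitted if $d$ is odd or this set is empty. Only the few terms with $r$ closest to $\vp$ matter. The bound is genuinely sharp: the opposite inequality holds at some point within $\varepsilon\ell_r$ of $\vp$, where $r$ labels the largest Gaussian term and $\varepsilon>0$ is arbitrary but fixed. The length $\ell_r$ is the local wavelength of that term. On $S^2$ and on even-dimensional real projective spaces we prove this with $v$ in place of $\ell_r$ at those $\vp$ where the last term is the largest.

A lower bound at every single point is impossible, because $K_z$ has zeros. Our second result, Theorem \ref{thm:asym}, finds where they begin. For small $|z|$ and
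\begin{equation} \label{region}
\re\frac1z\ge\frac{d-1}{2\pi^2}\log\frac1{|z|}+C,
\end{equation}
it gives an asymptotic formula for $K_z(\vp)$ with small relative error, uniformly in $\vp\in[0,\pi]$. The region \eqref{region} is optimal up to the value of $C$. As a consequence, \eqref{real} holds for $|K_z|$ near the vertex of any sector $|\arg z|\le\theta<\pi/2$. For real time, \eqref{real} is sharpened to an equality up to a factor $1+O(t)$, which joins the classical asymptotics off and on the cut locus (see \cite{Mo}).

The earlier complex-time estimates known to us are upper bounds of two kinds. Coulhon and Sikora \cite{CoSi} obtained, in great generality, bounds by $|e^{-\vp^2/4z}|$ times a polynomial factor. These do not detect the arithmetic of $\im z$. Zhang \cite{Zh} proved a major arc bound for the frequency localized Schr\"odinger kernel on compact symmetric spaces. That bound does not depend on the point, and its heat kernel analogue in rank one follows from \eqref{intro}; see Remark \ref{rem:weyl}.

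Our starting point is the Talbot effect: at rational times the Schr\"odinger propagator is a combination of wave propagators, with Gauss sums as coefficients. This is classical on the circle \cite{BK}. It was used on spheres by Taylor \cite{Ta}, and on $S^2$ by Chamizo and Santill\'an \cite{CS}, who observed one-sided singularities akin to the last term of \eqref{intro}. We combine it with a formula for the Jacobi--Poisson kernel from \cite{NS} and a deformation of contours which is uniform in all parameters. The lower bound is then obtained by means of normal families. The use of Bessel functions near a focal point in Theorem \ref{thm:asym} is familiar from semiclassical scattering \cite{Be}. We do not use \eqref{real}.

Section \ref{sec:prep} contains the notation and the decomposition of the kernel. The bounds in the whole strip are proved in Section \ref{sec:strip}, and the asymptotic formula in Section \ref{sec:asym}.

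\section{Technical preparation} \label{sec:prep}

The constants in $\lesssim$, $\simeq$ and $O(\cdot)$, and the positive constants $c,C$, depend only on $\M$ and on parameters declared fixed. The letter $\kappa$ denotes nonzero complex constants of the same kind. The minimum is written $\wedge$, and $\vp_*=\vp\wedge(\pi-\vp)$. Put
$$
\a=\frac d2-1,\quad \b=\frac{d-\tilde d}2-1,\quad \rho=\frac{\a+\b+1}2,\quad \g=\frac{d+1}2,\quad L=\a-\b+1 .
$$
One has $\tilde d=0,\,d-1,\,d-2,\,d-4,\,8$ for the spheres and the real, complex, quaternionic and octonionic projective spaces, respectively. Thus $2\rho$ and $L$ are integers unless $\M=\RP$ with $d$ even, in which case they lie in $\Z+1/2$. If $\M$ is simply connected and $d$ is even, then $\a,\b\in\Z$. By the addition formula (see \cite[Section 4]{NSS2}),
$$
\K(\vp):=e^{-\rho^2z}K_z(\vp)=\sum_{n\ge0}e^{-z(n+\rho)^2}Z_n(\vp),\qquad Z_n(\vp)=C\,\frac{P_n^{\a,\b}(\cos\vp)P_n^{\a,\b}(1)}{h_n^{\a,\b}},
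$$
where $P_n^{\a,\b}$ are the Jacobi polynomials and $h_n^{\a,\b}$ their squared norms. So $K_z$ is entire in $\vp$ and $4\pi i$-periodic in $z$, and $|\K|\simeq|K_z|$ when $\re z\le1$.

Complex values of $\vp$ will always range over a fixed bounded set. For $\ell>0$ define
$$
A(\vp,\ell)=\ell^{-\a-1/2}\Big(\ell+\Big|\sin\frac\vp2\Big|\Big)^{-\a-1/2}\Big(\ell+\Big|\cos\frac\vp2\Big|\Big)^{-\b-1/2}.
$$
With $N=2d$ and $\ell\le\ell'$,
\begin{equation} \label{A}
\Big(\frac{\ell'}\ell\Big)^{\g-1}\le\frac{A(\vp,\ell)}{A(\vp,\ell')}\le\Big(\frac{\ell'}\ell\Big)^N,\qquad
\frac{A(\vp',\ell)}{A(\vp,\ell)}\lesssim\Big(1+\frac{|\vp-\vp'|}\ell\Big)^N .
\end{equation}

Consider the Poisson kernel $P(\psi,\vp)=\sum_ne^{i(n+\rho)\psi}Z_n(\vp)$, $\im\psi>|\im\vp|$. Let $m$ be the probability measure on $[0,1]$ with density proportional to $[p(1-p)]^{\b-1/2}$, or $(\delta_0+\delta_1)/2$ if $\b=-1/2$. The formula of \cite[Proposition 4.1]{NS}, continued analytically from $\psi\in i\R_+$, reads
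\begin{equation} \label{P}
P(\psi,\vp)=\kappa\sin\frac\psi2\;\Phi(x_-,x_+),\qquad x_\pm=\cos\frac\psi2\pm\cos\frac\vp2,
\end{equation}
where $\Phi(x_-,x_+)=\int(px_-+(1-p)x_+)^{-2\rho-1}\,dm(p)$. The substitution $1-p'=px_-/(px_-+(1-p)x_+)$ gives
\begin{equation} \label{Phi}
\Phi(x_-,x_+)=(x_-x_+)^{-\g}\int\big(px_-+(1-p)x_+\big)^L\,dm(p)=\sum_ja_j\,x_-^{j-\g}x_+^{L-j-\g}.
\end{equation}
Here $a_j>0$, and $j$ runs over $\{0,L\}$ for $\RP$ and over $\{0,1,\dots,L\}$ otherwise. Hence $P$ continues analytically as long as $\psi$ avoids $S_\vp=\pm\vp+2\pi\Z$.

Put $\omega=e^{i\pi/8}$. For real $\vp$ we continue $P(\cdot,\vp)$ from the upper half-plane to the plane cut along the rays $b-\omega\R_+$, $b\in S_\vp$. There $P(\psi+2\pi,\vp)=e^{2\pi i\rho}P(\psi,\vp)$.

\begin{lem} \label{lem:P}
{\rm(a)} If $\dist(\psi,S_\vp)\ge D$, then every branch satisfies $|P(\psi,\vp)|\lesssim D^{-1}A(\vp,D)$.

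{\rm(b)} Let $W(\vp)=(\sin\frac\vp2)^{-\a-1/2}(\cos\frac\vp2)^{-\b-1/2}$. If $0<\vp<\pi$ and $|x|\le\vp_*/2$, then
$$
P(\pm\vp+x,\vp)=\kappa_\pm W(\vp)\,x^{-\g}\big(1+O(|x|/\vp_*)\big).
$$
\end{lem}

\begin{proof}
In (a) we may take $D=\dist(\psi,S_\vp)$. For large $D$, \eqref{Phi} gives $|P|\lesssim e^{-\rho|\im\psi|}$, which suffices. Let $D\lesssim1$. The two factors in $x_-x_+=-\sin\frac{\psi-\vp}2\sin\frac{\psi+\vp}2$ are comparable in modulus with the distances from $\psi$ to $\vp+2\pi\Z$ and to $-\vp+2\pi\Z$. The smaller distance is $D$ and their sum is $\gtrsim|\sin\vp|$. Thus $|x_-x_+|\gtrsim D(D+|\sin\frac\vp2|)(D+|\cos\frac\vp2|)$. Moreover, $|\sin\frac\psi2|\lesssim D+|\sin\frac\vp2|$ and $|x_\pm|\lesssim D+|\cos\frac\vp2|$. Since $1-\g=-\a-1/2$ and $L-\g=-\b-1/2$, (a) follows.

In (b), up to factors $1+O(|x|/\vp_*)$, the quantities $\sin\frac\psi2$, $x_-$, $x_+$ equal $\pm\sin\frac\vp2$, $\mp\frac x2\sin\frac\vp2$, $2\cos\frac\vp2$. The terms with $j\ge1$ in \eqref{Phi} are absorbed by the error.
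\end{proof}

Let $0<t=\re z\le1$. We call a reduced fraction $a/q$, $q\ge1$, \emph{admissible} for $z$ if $\zeta=z-i\pi a/q$ satisfies $q|\zeta|\le4\sqrt t$. One exists, since Dirichlet's theorem provides $q\le t^{-1/2}$ with $|q\im z/\pi-a|\le\sqrt t$. As $K_{\bar z}=\overline{K_z}$ on $[0,\pi]$, \emph{we assume throughout that $\im\zeta\ge0$}. Put
$$
s=\frac{\pi a}q,\quad h=\frac{2\pi}q,\quad\sigma=\frac{|\zeta|^2}t,\quad\Lambda=-s(q+2\rho)+h\Z,\quad\tL=\Lambda\cup(-\Lambda).
$$
Then $\re(1/\zeta)=1/\sigma$ and $t\le|\zeta|\le\sigma\le h^2$. We have $\Lambda=-\Lambda\subset\frac h2\Z$, unless $\M=\RP$ with $d$ even and $a$ odd; in that case $\tL$ consists of the odd multiples of $h/4$. So $\tL$ is always $h/2$-separated, and $\tL\cup\pi\Z\subset\frac h4\Z$. It follows that
\begin{equation} \label{sep}
\vp_*\ge|r-\vp|\qquad\text{if }\ \vp\in[0,\pi],\ r\in\tL,\ |r-\vp|\le h/8 .
\end{equation}

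\begin{lem} \label{lem:gauss}
There are numbers $c_r$, $r\in\Lambda$, with $|c_r|=q^{-1/2}$ and $c_{r+2\pi}=e^{-2\pi i\rho}c_r$, such that
$$
e^{-is\nu^2}=\sum_{r\in\Lambda/2\pi\Z}c_re^{i\nu r},\qquad\nu\in\rho+\Z .
$$
If $2\rho\in\Z$, then $c_{-r}=c_r$.
\end{lem}

\begin{proof}
For $r\in\Lambda$ the function $\nu\mapsto e^{-is\nu^2-i\nu r}$ on $\rho+\Z$ has period $q$. Let $c_r$ be its mean. Finite Fourier inversion gives the expansion, and $\sum|c_r|^2=1$ over a period. The shift $\nu\mapsto\nu+1$ shows that $|c_r|=|c_{r+ah}|$, so $|c_r|$ is constant because $(a,q)=1$. For the last claim, replace $\nu$ by $-\nu$.
\end{proof}

Let $g(x)=(4\pi\zeta)^{-1/2}e^{-x^2/4\zeta}$ and $\vartheta(\psi)=\sum_{r\in\Lambda}c_rg(\psi-r)$. Since $\int g(\psi-r)e^{i\nu\psi}d\psi=e^{i\nu r-\zeta\nu^2}$, Lemma \ref{lem:gauss} yields, for $y>|\im\vp|$,
\begin{equation} \label{rep}
\K(\vp)=\sum_{r\in\Lambda/2\pi\Z}c_r\int_{\R+iy}g(\psi-r)P(\psi,\vp)\,d\psi=\int_{iy-\pi}^{iy+\pi}\vartheta(\psi)P(\psi,\vp)\,d\psi .
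\end{equation}
We now deform the contours. Both $\re(\omega/\zeta)$ and $\re(\omega^2/\zeta)$ are $\gtrsim1/|\zeta|$. Hence, if $u=r-b\ge0$, $\lambda\ge0$ and $|\psi-(b-\omega\lambda)|\le\ell\lesssim\sz$, then
\begin{equation} \label{g}
|g(\psi-r)|\lesssim|\zeta|^{-1/2}\exp\Big(-\frac{u^2}{4\sigma}-c\,\frac{u\lambda+\lambda^2}{|\zeta|}+\frac{u\ell}{2|\zeta|}\Big).
\end{equation}
Also, $g$ has Gaussian decay in the two acute sectors between $\R$ and $\omega\R$. For $\vp\in(0,\pi)\setminus\tL$, Cauchy's theorem thus allows us to replace $\R+iy$ by the line $r+\omega\R$ together with clockwise loops $H(b)$ around the cuts issuing from the points $b\in S_\vp$ with $b<r$. The contribution of a pair $(r,b)$ does not change when both entries are shifted by $2\pi$, so we may take $b=\pm\vp$. With
$$
\Lambda(\vp)=\big(\Lambda\cap[\vp,\infty)\big)\cup\big((-\Lambda)\cap(-\infty,\vp]\big),
$$
which is just $\Lambda$ when $\Lambda=-\Lambda$, we obtain
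\begin{equation} \label{dec}
\K(\vp)=T(\vp)+\sum_{r\in\Lambda(\vp)}G_r(\vp).
\end{equation}
Here
\begin{gather*}
T(\vp)=\sum_{r\in\Lambda/2\pi\Z}c_r\tau_r,\qquad\tau_r=\int_{r+\omega\R}g(\psi-r)P(\psi,\vp)\,d\psi,\\
G_r(\vp)=c_{\pm r}\int_{H(\pm\vp)}g(\psi\mp r)P(\psi,\vp)\,d\psi\qquad\text{when }\pm(r-\vp)>0 .
\end{gather*}

\section{Heat kernel bounds for all complex times} \label{sec:strip}

For $\vp\in[0,\pi]$ we define a finite set $R(\vp)$. It is empty if $d$ is odd. It is $\Lambda\cap(\vp,\pi]$ if $d$ is even and $\M$ is simply connected. For $\M=\RP$ with $d$ even, let $q^*$ be the reduced denominator of $a/4q$, let $\mathcal O$ be the set of odd multiples of $2\pi/q^*$, and put
$$
R(\vp)=\big(\mathcal O\cap(0,\vp)\big)\cup\big((2\pi-\mathcal O)\cap(\vp,2\pi)\big).
$$
Inspecting the cases $q^*=q,2q,4q$, one finds that $\mathcal O\cup(2\pi-\mathcal O)=\tL$, and that $\mathcal O=2\pi-\mathcal O$ if $a$ is odd. In all cases $R(\vp)\subset\tL$, and $\dist(\vp,R(\vp))\le2h$ if $R(\vp)\ne\emptyset$. Both $\Lambda(\vp)$ and $R(\vp)$ are constant as $\vp$ moves within a \emph{gap}, that is, a component of $\R\setminus\tL$. Define
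\begin{align*}
F_r(\vp)&=\frac{A(\vp,\ell_r)}{\sqrt{q|\zeta|}}\exp\Big(-\frac{(r-\vp)^2}{4\sigma}\Big),&\ell_r&=\frac{|\zeta|}{|r-\vp|+\sz},\\
F_\tail(\vp)&=\frac{A(\vp,v)}{v\sqrt q},&v&=\sz+\dist\big(\vp,R(\vp)\big),
\end{align*}
with $F_\tail=0$ if $R(\vp)=\emptyset$, and
$$
F(\vp)=\sum_{r\in\Lambda(\vp)}F_r(\vp)+F_\tail(\vp).
$$
Let $\ell(\vp)=\ell_r$, where $r\in\Lambda(\vp)$ maximizes $F_r(\vp)$. We make one exception: if $\M$ is $S^2$ or an even-dimensional $\RP$, and $F_\tail(\vp)>\max_rF_r(\vp)$, then $\ell(\vp)=v$.

\begin{thm} \label{thm:main}
Fix $\varepsilon>0$. The following estimates hold uniformly in $z$ with $0<\re z\le1$, in the admissible fraction $a/q$, and in $\vp\in[0,\pi]$.
\begin{itemize}
\item[(i)] $|K_z(\vp)|\lesssim F(\vp)$.
\item[(ii)] $|K_z(\vp')|\gtrsim F(\vp)+F(\vp')$ for some $\vp'\in[0,\pi]$ with $|\vp'-\vp|\le\varepsilon\ell(\vp)$.
\end{itemize}
\end{thm}

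\begin{rem} \label{rem:weyl}
In particular $\|e^{z\Delta_\M}\|_{L^1\to L^\infty}\simeq\sup F$. Since $A(\vp,\ell)\lesssim\ell^{1-d}$, $v\ge\sqrt t$ and $1/\ell_r\le t^{-1/2}(1+|r-\vp|/\sqrt\sigma)$, this norm is $\lesssim t^{-(d-1)/2}(q|\zeta|)^{-1/2}$, the analogue of the major arc bound in \cite{Zh}.
\end{rem}

We first record some properties of $F$. Call $r\in\Lambda(\vp)$ \emph{far} from $\vp$ if $|r-\vp|\ge h/8$, and let $F_\far$ be the sum of the corresponding $F_r$. Let $r_0$ be a point of $\tL$ nearest to $\vp$, and $u_0=|r_0-\vp|$. Only $r_0$ can fail to be far. There is always a far $r'$ with $|r'-\vp|\le9h/8$. For $u=|r-\vp|>2h$, \eqref{A} gives $F_r\lesssim(u/h)^Ne^{-u^2/8\sigma}F_{r'}$. So for each fixed $C$,
\begin{equation} \label{sum}
\sum_{|r-\vp|>2h}e^{C|r-\vp|/h}F_r\lesssim e^{-ch^2/\sigma}F_{r'} .
\end{equation}
In particular $\sum_rF_r\simeq\max_rF_r$, and the maximum is attained where $|r-\vp|\lesssim h$. Next, if $u_0<h/8$, then $r_0\in\Lambda(\vp)\cup R(\vp)$. This is obvious if $\Lambda=-\Lambda$, and follows from $\mathcal O=2\pi-\mathcal O=\tL$ otherwise. With $F_\near(\vp)=(q|\zeta|)^{-1/2}A(\vp,\sz)$, we always have $F_\tail\le F_\near$, and so
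\begin{equation} \label{near}
F\simeq F_\far+F_\near\qquad\text{if }\ u_0\lesssim\sz\ \text{ and }\ u_0<h/8.
\end{equation}

The proof of Theorem \ref{thm:main} rests on three lemmas about the terms of \eqref{dec}.

\begin{lem} \label{lem:G}
Let $r\in\Lambda(\vp)$, $u=|r-\vp|\ge\sz$ and $\vp_*\ge\ell_r$. Then
$$
G_r(\vp)=e_r\,W(\vp)\Big(\frac u{|\zeta|}\Big)^{\g-1}g(u)\Big[1+O\Big(\frac{|\zeta|}{u^2}+\frac{\ell_r}{\vp_*}\Big)\Big],
$$
where $|e_r|\simeq q^{-1/2}$ and $e_r$ depends on $\vp$ only through the sign of $r-\vp$. The factor in front of the bracket has modulus $\simeq F_r(\vp)$.
\end{lem}

\begin{proof}
Here $\ell_r\simeq|\zeta|/u$. Take for $H(\pm\vp)$ the boundary of the $\ell_r/10$-neighborhood of the cut, and write $\psi=\pm\vp+x$. We have $g(x-u)=g(u)e^{ux/2\zeta}e^{-x^2/4\zeta}$. On the loop, $|e^{ux/2\zeta}|\lesssim e^{-c|x|/\ell_r}$ and $e^{-x^2/4\zeta}=1+O(|x|^2/|\zeta|)$. By Lemma \ref{lem:P}, both $P$ and $\kappa_\pm W(\vp)x^{-\g}$ are $O(\ell_r^{-1}A(\vp,\ell_r))$ there, and their difference obeys this bound multiplied by $|x|/\vp_*$. These errors integrate to the stated ones. Finally, by Hankel's formula, $\int e^{ux/2\zeta}x^{-\g}dx=\kappa(u/\zeta)^{\g-1}$.
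\end{proof}

Given $\vp_0\in[0,\pi]$, for $\vp$ near $\vp_0$ let $G_\far(\vp)$ be the sum of $G_r(\vp)$ over the $r$ that are far from $\vp_0$. Put $G_\near=\K-G_\far$ and $\mu=|\zeta|/h$. If $\sigma/h^2\to0$, then $\mu=o(\sz)$ and $\sz=o(h)$.

\begin{lem} \label{lem:hol}
For each fixed $B\ge1$ there is $\eta>0$ such that the following holds when $\sigma\le\eta h^2$.

{\rm(a)} $G_\far$ extends holomorphically to $|\vp-\vp_0|\le B\mu$, and is $O(F_\far(\vp_0))$ there.

{\rm(b)} If $\dist(\vp_0,\tL)\le B\sz$, then $G_\near$ extends holomorphically to $|\vp-\vp_0|\le B\sz$, and is $O(F_\near(\vp_0))$ there.
\end{lem}

\begin{proof}
(a) The sum $G_\far$ comes from the pairs $(r,b)\in\Lambda\times S_{\vp_0}$ with $r-b\ge h/8$. As loops, use the boundary of the union of the $(B+1)\mu$-neighborhoods of the cuts belonging to $\vp_0$. Two neighborhoods can meet only if their points $b$ lie within $O(\mu)$ of the same point of $\pi\Z$. Since $r-\pi\Z\subset\frac h4\Z$ and $\mu/h$ is small, the two pairs then both occur or both do not, and their loops may be merged. These contours do not depend on $\vp$ and stay at distance at least $\mu$ from $S_\vp$ for all $\vp$ in the disc. This gives the extension. By \eqref{g} and Lemma \ref{lem:P}(a), the part of the contour corresponding to $G_r$ contributes
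\begin{equation} \label{term}
O\big((q|\zeta|)^{-1/2}A(\vp_0,\mu)e^{-u^2/4\sigma+Cu/h}\big)=O\big(e^{Cu/h}F_r(\vp_0)\big),\qquad u=|r-\vp_0| .
\end{equation}
Now apply \eqref{sum}.

(b) Every pair $(r,b)\in\Lambda\times S_{\vp_0}$ with $|r-b|<h/8$ has $|r-b|\le B\sz$. For such $r$, use the line $r-10B\sz+\omega\R$ instead of $r+\omega\R$ in the derivation of \eqref{dec}. The loops that remain are exactly those of $G_\far$, so $G_\near$ is a sum of integrals over lines. On each line $\int|g(\psi-r)|\,|d\psi|\lesssim1$. For all $\vp$ in the disc, the distance from the line to $S_\vp$ is $\gtrsim D_r:=\sz+\dist(r,S_{\vp_0})$. Therefore
$$
|G_\near(\vp)|\lesssim q^{-1/2}\sum_{r\in\Lambda/2\pi\Z}\frac{A(\vp_0,D_r)}{D_r}\le F_\near(\vp_0)\sum_{r\in\Lambda/2\pi\Z}\Big(\frac{\sz}{D_r}\Big)^\g\lesssim F_\near(\vp_0),
$$
by \eqref{A} and because $\g>1$.
\end{proof}

Let $T_0(\vp)=\sum_{r\in\Lambda/2\pi\Z}c_rP(r,\vp)$ for $\vp\in[0,\pi]\setminus\tL$.

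\begin{lem} \label{lem:T}
Let $\vp_0\in[0,\pi]$ and $\dist(\vp_0,\tL)\ge\sz$. If $R(\vp_0)=\emptyset$, then $T(\vp_0)=0$. Otherwise let $r_1$ be a point of $R(\vp_0)$ nearest to $\vp_0$, and $v_0=|r_1-\vp_0|$. Then:

{\rm(a)} $|T(\vp_0)-T_0(\vp_0)|\lesssim F_\tail(\vp_0)\sz/v_0$.

{\rm(b)} The germ of $T_0$ at $\vp_0$ extends holomorphically to $|\vp-\vp_0|<v_0$. For fixed $\theta<1$, the extension is $O(F_\tail(\vp_0))$ in $|\vp-\vp_0|\le\theta v_0$.

{\rm(c)} If $\vp$ lies on the segment from $\vp_0$ to $r_1$ and $0<D=|\vp-r_1|\le ch$ with $c$ small, then the extension satisfies $|T_0(\vp)|\simeq q^{-1/2}D^{-1}A(\vp,D)$.

{\rm(d)} If $\M$ is simply connected and $d\ge4$, then $|T_0(\vp_0)|\simeq F_\tail(\vp_0)$.
\end{lem}

\begin{proof}
For odd $d$, the function $P(\cdot,\vp)$ is meromorphic and odd. Thus $c_{-r}\tau_{-r}=-c_r\tau_r$ and $T=0$.

Let $d$ be even and $\M$ simply connected. All exponents in \eqref{Phi} lie in $\Z+1/2$. The continuation of $P$ to the lower half-plane through $(-\vp,\vp)$ is an odd function of $\psi$. The continuations through $\pm(\vp,2\pi-\vp)$ both differ from it by the factor $-1$. Hence $\tau_{-r}=-\tau_r$ for $|r|<\vp$ and $\tau_{-r}=\tau_r$ for $\vp<r\le\pi$, and the same is true of $P(\pm r,\vp)$. So
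\begin{equation} \label{T}
T(\vp)=\sum_{r\in R(\vp)}c_r'\tau_r,\qquad T_0(\vp)=\sum_{r\in R(\vp)}c_r'P(r,\vp),
\end{equation}
with $c'_r=2c_r$ for $r<\pi$ and $c'_\pi=c_\pi$.

For $r\in R(\vp_0)$ put $D_r=|r-\vp_0|=\dist(r,S_{\vp_0})$. As $v_0\le2h$ and $\tL$ is $h/2$-separated, \eqref{A} gives $q^{-1/2}\sum_rD_r^{-1}A(\vp_0,D_r)\simeq F_\tail(\vp_0)$. Part (b) now follows from Lemma \ref{lem:P}(a). That lemma and Cauchy's estimate give $|\partial_\psi P|\lesssim D_r^{-2}A(\vp_0,D_r)$ on $r+\omega\R$. Since $\int_{\omega\R}g=1$, we get $|\tau_r-P(r,\vp_0)|\lesssim\sz D_r^{-2}A(\vp_0,D_r)$, which proves (a).

In (c), the terms with $r\ne r_1$ sum to $O((D/h)^\g)$ times the claimed size. If $r_1<\pi$, the term $r_1$ has the claimed size by Lemma \ref{lem:P}(b). If $r_1=\pi$, then $c_\pi=c_{-\pi}=e^{2\pi i\rho}c_\pi$, so $2\rho$ is even, and so is $L=2\rho-2\b$. By \eqref{Phi}, $|P(\pi,\vp)|=C(\cos\frac\vp2)^{L-2\g}\int(1-2p)^Ldm(p)\simeq D^{-1}A(\vp,D)$, as required.

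For (d), list $R(\vp_0)$ as $r_k=r_1+(k-1)h$, $1\le k\le n$. We show that the first term of \eqref{T} dominates. Let $Q(r)=\int(\cos\frac r2+(1-2p)\cos\frac{\vp_0}2)^Ldm(p)$ and $J_k=\sin^2\frac{r_k}2-\sin^2\frac{\vp_0}2=\frac12\int_{\vp_0}^{r_k}\sin x\,dx$. Then $|P(r_k,\vp_0)|=C\sin\frac{r_k}2\,Q(r_k)J_k^{-\g}$. The function $Q$ is a polynomial in $\cos\frac r2$ with nonnegative coefficients, so it decreases on $[0,\pi]$. Also $Q(r_1)\simeq(\pi-\vp_0)^L$: either $r_1=\pi$ and $L$ is even, or $\pi-r_1\simeq\pi-\vp_0$. Since $J_1\simeq v_0r_1(\pi-\vp_0)$, the first term has modulus $\simeq F_\tail(\vp_0)$. From $\sin^2\frac{r_k}2/\sin^2\frac{r_1}2\le J_k/J_1$ and $\g\ge5/2$, the modulus of the $k$th term is at most $(J_1/J_k)^2$ times that of the first. Because $\sin x/(\pi-x)$ increases on $(0,\pi)$, $\vp_0\ge r_1-h$ and $r_n\le\pi$,
$$
\frac{J_k}{J_1}\ge\frac{\int_{r_1-h}^{r_k}(\pi-x)\,dx}{\int_{r_1-h}^{r_1}(\pi-x)\,dx}\ge\frac{k(2n-k)}{2n-1}.
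$$
Consequently, for $n\ge2$,
\begin{align*}
\sum_{k=2}^n\Big(\frac{J_1}{J_k}\Big)^2&\le\Big(1-\frac1{2n}\Big)^2\sum_{k=2}^n\Big(\frac1k+\frac1{2n-k}\Big)^2\\
&\le\Big(1-\frac1{2n}\Big)^2\Big[\frac{\pi^2}6-1+\frac2{n^2}+\frac{\log(2n-2)}n\Big].
\end{align*}
The last expression is below $0.94$ for $2\le n\le8$, and the bracket alone is below $0.98$ for $n\ge9$. This proves (d).

Finally, let $\M=\RP$ with $d$ even. By \eqref{P} and \eqref{Phi}, $P(\psi,\vp)=P^*(\psi,\vp)+P^*(\psi,2\pi-\vp)$, where $P^*(\psi,\vp)$ is a constant multiple of the Poisson kernel of $S^d$ at $(\psi/2,\vp/2)$. For $S^d$ and the fraction $a/4q$, the progression in Lemma \ref{lem:gauss} is $\pi-\mathcal O/2$. That lemma therefore gives $e^{-is\nu^2}=\sum c^*_re^{i\nu r}$ for $\nu\in\rho+\frac12\Z$, where $r$ runs over $2\pi-\mathcal O$ modulo $4\pi$ and $|c^*_r|\simeq q^{-1/2}$. Extend $c_r$ and $c_r^*$ by zero to all real $r$. Restriction to $\nu\in\rho+\Z$ shows that $c_r=c_r^*+e^{2\pi i\rho}c^*_{r+2\pi}$. Since $\tau_{r+2\pi}=e^{2\pi i\rho}\tau_r$, we get
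$$
T(\vp)=\sum_{r\bmod4\pi}c^*_r\tau_r=\kappa\big[T^S(\vp/2)+T^S(\pi-\vp/2)\big],
$$
where $T^S$ is the function $T$ formed for $S^d$ with $a/4q$ and $\zeta/4$. The same holds for $T_0$. Apply \eqref{T}, whose proof did not use admissibility, to both summands. This writes $T$ and $T_0$ as sums with one term for each $r\in R(\vp)$. For $D\lesssim1$, the function $A$ of $S^d$ at $(\vp/2,D)$ and at $(\pi-\vp/2,D)$ is comparable with $A(\vp,D)$. So the proofs of (a)--(c) apply term by term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Steps 1 and 2 give (i), and the remaining steps give (ii).

\smallskip
STEP 1. \emph{The upper bound for $\sigma\simeq h^2$.} Here $q|\zeta|\simeq\mu\simeq\sqrt t$. All $r$ with $|r-\vp|\lesssim h$ have $\ell_r\gtrsim\sqrt t$, the far ones among them have $\ell_r\simeq\sqrt t$, and $v\ge\sqrt t$. By \eqref{sum},
\begin{equation} \label{FA}
F(\vp)\simeq t^{-1/4}A(\vp,\sqrt t),\qquad\ell(\vp)\gtrsim\sqrt t .
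\end{equation}
For real $x,y$ one computes
\begin{equation} \label{gmod}
|g(x+iy)|=|4\pi\zeta|^{-1/2}\exp\Big(\frac{y^2}{4t}-\frac{(x+y\im\zeta/t)^2}{4\sigma}\Big).
\end{equation}
Thus $|\vartheta(\psi)|\lesssim t^{-1/4}e^{(\im\psi)^2/4t}$. Fix $B$ and use \eqref{rep} with $y=(B+1)\sqrt t$. For $\vp_0\in[0,\pi]$ and complex $\vp$, Lemma \ref{lem:P}(a) and \eqref{A} give
\begin{equation} \label{KA}
|\K(\vp)|\lesssim t^{-1/4}\int_{\sqrt t}^\infty A(\vp_0,D)\,\frac{dD}D\lesssim F(\vp_0),\qquad|\vp-\vp_0|\le B\sqrt t .
\end{equation}

STEP 2. \emph{The upper bound for small $\sigma/h^2$.} If $u_0\le\sz$, use Lemma \ref{lem:hol} with $B=1$ and \eqref{near}. If $u_0\ge\sz$, then Lemma \ref{lem:hol}(a) controls the far terms. The term $G_{r_0}$, if present and not far, is controlled by Lemma \ref{lem:G} and \eqref{sep}. So
\begin{equation} \label{KT}
|\K(\vp)-T(\vp)|\lesssim\sum_{r\in\Lambda(\vp)}F_r(\vp),\qquad u_0\ge\sz .
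\end{equation}
Since $|T|\lesssim F_\tail$ by Lemma \ref{lem:T}, (i) is proved.

\smallskip
For (ii) we consider sequences of data $(z_n,a_n/q_n,\vp_n)$. We drop the index $n$ except in $\vp_n$ and pass to subsequences freely. Quantities such as $u_0$, $r_0$ and $\ell_r$ refer to $\vp_n$. Call a sequence \emph{null at scale $\ell$} if, for some fixed $\varepsilon>0$,
$$
\sup\Big\{\frac{|\K(\vp)|}{F(\vp_n)+F(\vp)}:\ \vp\in[0,\pi],\ |\vp-\vp_n|\le\varepsilon\ell\Big\}\longrightarrow0 .
$$
It is then null at every scale $\lesssim\ell$. We must show that no sequence is null at scale $\ell(\vp_n)$. We may assume that either $\sigma\simeq h^2$ or $\sigma/h^2\to0$.

\smallskip
STEP 3. \emph{If $\sigma\simeq h^2$, no sequence is null at scale $\sqrt t$.} Suppose one is. If $t\gtrsim1$, then by periodicity and compactness some $K_z$ vanishes on an interval, hence identically. This is absurd, as its integral over $\M$ is $1$. So let $t\to0$.

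If $(\vp_n)_*\lesssim\sqrt t$, then \eqref{KA} and Vitali's theorem show that $\K(\vp_n+x\sqrt t)/F(\vp_n)\to0$ locally uniformly in $x\in\C$. In view of \eqref{FA} and \eqref{A}, the sequence stays null if we move $\vp_n$ away from the endpoint by $x_n\sqrt t$, with $x_n\to\infty$ slowly enough. Thus we may assume $(\vp_n)_*/\sqrt t\to\infty$.

The functions $t^{1/4}\vartheta(\pm\vp_n+w\sqrt t)$ converge locally uniformly to entire functions $\vartheta_\pm(w)=O(e^{(\im w)^2/4})$. By \eqref{rep}, Lemma \ref{lem:P} and dominated convergence, $t^{1/4}\K(\vp_n+x\sqrt t)/A(\vp_n,\sqrt t)$ tends to $f_+(x)+f_-(x)$, where
$$
f_\pm(x)=\kappa_\pm\int_{\R+i}\vartheta_\pm(w)(w\mp x)^{-\g}\,dw,\qquad x\in\R .
$$
This limit is real analytic and vanishes near $0$, so $f_+=-f_-$. The integral $\int_{\R+i}e^{i\xi w}w^{-\g}dw$ converges absolutely. It equals $0$ for $\xi\ge0$ and $\kappa|\xi|^{\g-1}$ for $\xi<0$. Hence the Fourier transforms of the bounded functions $f_+$ and $f_-$ are supported in $(-\infty,0]$ and $[0,\infty)$, respectively, and so both are supported in $\{0\}$. It follows that the Fourier transform of the bounded function $\vartheta_+(\cdot+i)$ vanishes on $(-\infty,0)$. Its Poisson extension is then holomorphic, and so $\vartheta_+$ is bounded in $\im w\ge1$.

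On the other hand, put $\varpi=4\pi i\zeta/h$, so that $|\varpi|\le8\sqrt t$. For $r\in\Lambda$, the orthogonality of the functions $e^{2\pi ik\lambda}$ gives
$$
c_r=\int_0^1\frac{\vartheta(\psi+\lambda\varpi)}{g(\psi+\lambda\varpi-r)}\,d\lambda .
$$
The quantity $x+y\im\zeta/t$ from \eqref{gmod} is constant along the segment $x+iy=\psi+\lambda\varpi$. Choose $r$ within $h$ of it. We find that every disc of radius $8\sqrt t$ contains a point $\psi'$ with $|\vartheta(\psi')|\gtrsim t^{-1/4}e^{(\im\psi')^2/4t}$. Thus $\vartheta_+$ is unbounded in $\im w\ge1$, a contradiction.

\smallskip
From now on $\sigma/h^2\to0$.

\smallskip
STEP 4. \emph{If $F_r(\vp_n)\gtrsim F(\vp_n)$ for some $r\in\Lambda(\vp_n)$ with $|r-\vp_n|\gtrsim h$, the sequence is not null at scale $\mu$.} Let $\vp=\vp_n\pm x\mu$, where $x\ge0$ is bounded and the sign leads away from the nearer endpoint of $[0,\pi]$. First, $F(\vp)\lesssim F(\vp_n)$. Indeed, a far term grows by a factor $O(e^{C|r-\vp_n|/h})$, which \eqref{sum} absorbs. The other terms are $O(F_\near(\vp_n))$ if $u_0\le\sz$, and change by bounded factors if $u_0\ge\sz$. It is therefore enough to show that $\K(\vp)/F(\vp_n)$ has a limit which does not vanish on any interval.

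Let $G$ be the sum of the terms $G_r$ with $|r-\vp_n|\gtrsim h$, that is, all of them except $G_{r_0}$ when $u_0=o(h)$. We claim that $(\K-G)(\vp)/F(\vp_n)$ tends to a constant. If $u_0\lesssim\sz$, this follows from Lemma \ref{lem:hol}(b) and Cauchy's estimate, since $\mu=o(\sz)$. If $u_0/\sz\to\infty$, it follows from Lemma \ref{lem:T}(a),(b) for $T$, and from Lemma \ref{lem:G} and \eqref{sep} for $G_{r_0}$. It remains to see that $G(\vp)/F(\vp_n)$ tends to a nonconstant entire function $f$ of $x$.

For the boundedly many $r$ in $G$ with $|r-\vp_n|\le2h$, put $\lambda_r=\lim\pm(r-\vp_n)\mu/2\zeta$. These numbers are distinct and nonzero. If $(\vp_n)_*/\mu\to\infty$, then Lemma \ref{lem:G} and \eqref{sum} give $f(x)=\sum b_re^{\lambda_rx}$, where by assumption not all $b_r$ vanish. This function is not constant.

If instead $(\vp_n)_*/\mu\to x_0<\infty$, then $G=G_\far$ by \eqref{sep}, and an entire limit $f$ exists by Lemma \ref{lem:hol}(a). For large $x$, Lemma \ref{lem:G} and \eqref{sum} give
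$$
f(x)=(x+x_0)^{-\chi}\sum b_re^{\lambda_rx}\big(1+O(1/x)\big),
$$
where $\chi$ is $\a+1/2$ or $\b+1/2$, and again not all $b_r$ vanish. Let $\lambda=\max\{\re\lambda_r:b_r\ne0\}$. If $f$ were a constant $b$, we would have, uniformly in $y\in[0,1]$,
$$
\sum b_re^{(\lambda_r-\lambda)x}e^{\lambda_ry}-b(x+x_0)^\chi e^{-\lambda x}\longrightarrow0,\qquad x\to\infty .
$$
This contradicts the linear independence of the functions $1$ and $e^{\lambda_ry}$.

\smallskip
STEP 5. \emph{Let $u_0=o(h)$ and $F_\far(\vp_n)=o(F(\vp_n))$. Assume that $u_0\lesssim\sz$, or that $r_0\in\Lambda(\vp_n)$ and $F_{r_0}(\vp_n)\gtrsim F(\vp_n)$. Then the sequence is not null at scale $\ell=|\zeta|/(u_0+\sz)$.} Let $\vp=\vp_n\pm x\ell$, where $x\ge0$ is bounded and the sign leads away from $r_0$ within $[0,\pi]$. Then $\vp_*\gtrsim(\vp_n)_*$, because $r_0$ is an endpoint or lies at least $h/4$ from the endpoints. So $A(\vp,\cdot)\lesssim A(\vp_n,\cdot)$.

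We claim that $F_\far(\vp)=o(F(\vp_n))$. If $h\sz\le\sigma$, each far Gaussian factor grows by $O(e^{C|r-\vp_n|/h})$, and \eqref{sum} gives $F_\far(\vp)\lesssim F_\far(\vp_n)$. Otherwise $\ell/\mu\le h/\sz\le h^2/\sigma$, and \eqref{A} gives $F_\far(\vp)\lesssim(q|\zeta|)^{-1/2}A(\vp_n,\ell)e^{-ch^2/\sigma}$. Since $F(\vp_n)\gtrsim(q|\zeta|)^{-1/2}A(\vp_n,\ell)e^{-u_0^2/4\sigma}$ and $u_0=o(h)$, the claim follows. The other terms of $F$ behave as in Step 4, so $F(\vp)\lesssim F(\vp_n)$. By Lemma \ref{lem:hol}(a) at $\vp$, it suffices to show that $G_\near(\vp)/F(\vp_n)$ tends to an entire function of $x$ which is not identically zero.

If $u_0/\sz\to\infty$, Lemmas \ref{lem:G} and \ref{lem:T} together with \eqref{sep} give the limit $be^{\lambda x}+b'$ with $b\lambda\ne0$.

Let $u_0\lesssim\sz$. Then $F(\vp_n)\simeq F_\near(\vp_n)$, and an entire limit exists by Lemma \ref{lem:hol}(b). Evaluate it where $|\vp-r_0|=y\sz$, with $y$ large and fixed. Recall that $r_0\in\Lambda(\vp)\cup R(\vp)$. If $r_0\in\Lambda(\vp)$, then $|G_{r_0}(\vp)|\simeq F_{r_0}(\vp)$ by Lemma \ref{lem:G}; otherwise this term is absent. If $r_0\in R(\vp)$, then $|T(\vp)|\simeq F_\tail(\vp)$ by Lemma \ref{lem:T}(a),(c); otherwise $T(\vp)=o(F(\vp_n))$. The constants here do not depend on $y$, and each of the two sizes, when it occurs, is at least $c(y)F(\vp_n)$. We only need to exclude cancellation when both occur. With $\tau=\lim t/4|\zeta|$, \eqref{A} gives for large $n$
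$$
ye^{-\tau y^2}\lesssim F_{r_0}(\vp)/F_\tail(\vp)\lesssim y^{2N+1}e^{-\tau y^2}.
$$
For large $y$ this ratio is very large if $\tau=0$ and very small if $\tau>0$. In both cases the limit is nonzero.

\smallskip
STEP 6. \emph{Conclusion.} Suppose first that $\max_rF_r(\vp_n)\gtrsim F(\vp_n)$, with the maximum attained at $r$. Then $\mu\lesssim\ell_r\le\ell(\vp_n)$. Step 4 applies if $|r-\vp_n|\gtrsim h$ or $F_\far\gtrsim F$, and Step 5 applies otherwise. So the sequence is not null at scale $\ell_r$.

There remains the case $\sum_rF_r(\vp_n)=o(F_\tail(\vp_n))$. If $u_0\lesssim\sz$, then $r_0\notin\Lambda(\vp_n)$, so $\M$ is an even-dimensional $\RP$, $\ell(\vp_n)=v\ge\sz$, and Step 5 applies. Let $u_0/\sz\to\infty$. By \eqref{KT} and Lemma \ref{lem:T}(a), $\K(\vp_n)=T_0(\vp_n)+o(F(\vp_n))$. If $\M$ is simply connected and $d\ge4$, Lemma \ref{lem:T}(d) finishes the proof.

For the other spaces $\ell(\vp_n)=v\simeq v_0$. By Lemma \ref{lem:T}(b),(c), the functions $T_0(\vp_n+xv_0)/F(\vp_n)$ converge in $|x|<1$ to a holomorphic function which is not identically zero. The gap containing $\vp_n$ meets $[0,\pi]$ in an interval of length at least $h/4\ge v_0/8$. So we can fix an arbitrarily small real $x$ such that $\vp_n'=\vp_n+xv_0$ lies in this interval, $\dist(\vp'_n,\tL)\gtrsim v_0$, and
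$$
|T_0(\vp_n')|\simeq F_\tail(\vp'_n)\simeq F(\vp_n).
$$
If the original sequence were null at scale $v$, then for small $x$ so would be the sequence with $\vp_n'$ in place of $\vp_n$. Since all $\ell_r$ are at most $\sz\le v$, the first paragraph of this step would force $\sum_rF_r(\vp'_n)=o(F_\tail(\vp_n'))$. But then $|\K(\vp_n')|\simeq F(\vp_n')$ by \eqref{KT} and Lemma \ref{lem:T}(a), a contradiction.
\end{proof}

\section{Pointwise estimates and asymptotics near the origin} \label{sec:asym}

In this section $a/q=0/1$, so that $\zeta=z$ and $\sigma=1/\re(1/z)$. Put
$$
\Xi=|z|^{-(d-1)/2}e^{-\pi^2/\sigma},\qquad\delta=\pi-\vp,\qquad X=\frac{\pi\delta}{2z}.
$$
Condition \eqref{region} says that $\Xi\le e^{-\pi^2C}$. With $I_\b$ the modified Bessel function, define
$$
\mathcal E_z(\vp)=\frac{e^{-\vp^2/4z}}{(4\pi z)^{d/2}}\Big(\frac{\vp/2}{\sin(\vp/2)}\Big)^{\a+1/2}\,\frac{\sqrt{2\pi X}\,e^{-X}I_\b(X)}{(\cos(\vp/2))^{\b+1/2}},
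$$
extended by continuity to $\vp=0$ and $\vp=\pi$.

\begin{thm} \label{thm:asym}
There is $\eta_0>0$ such that, whenever $\re z>0$ and $\sigma+\Xi\le\eta_0$, the kernel $K_z$ has no zeros in $[0,\pi]$ and
$$
K_z(\vp)=\mathcal E_z(\vp)\big(1+O(\sigma+\Xi)\big),\qquad\vp\in[0,\pi].
$$
The restriction on $\Xi$ is necessary. There are $z_k$ with $K_{z_k}(0)=0$ along which $\sigma\to0$ and $\Xi\simeq1$. Moreover, $|K_z(0)|\simeq\Xi|z|^{-d/2}$ when $\sigma$ is small and $\Xi$ is large.
\end{thm}

We need the size of $\mathcal E_z$. For $|z|\le1$, the term $r=0$ of $F$ satisfies
$$
F_0\simeq|z|^{-d/2}(|z|+\delta)^{-\b-1/2}e^{-\vp^2/4\sigma},
$$
and $|\mathcal E_z|\simeq F_0\,\mathcal B(X)$ with $\mathcal B(X)=(1+|X|)^{\b+1/2}|e^{-X}X^{-\b}I_\b(X)|$. The zeros of $X^{-\b}I_\b(X)$ are simple, purely imaginary and of modulus at least $\pi/2$. For large $|X|$ with $\re X\ge-1$ and $\pm\im X\ge0$, one has $\sqrt{2\pi X}e^{-X}I_\b(X)=1+e^{\pm i\pi(\b+1/2)}e^{-2X}+O(1/|X|)$. See \cite[Chapters VII and XV]{Wa} for these facts. By Rouch\'e's theorem, they imply that for $\re X\ge0$ the quantity $\mathcal B(X)$ is comparable with the minimum of $1$ and the distance from $X$ to the zeros. Hence
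\begin{equation} \label{B}
1\wedge\re X\lesssim\mathcal B(X)\lesssim1,\qquad\text{and}\qquad\mathcal B(X)\simeq1\ \text{ for }|X|\le1 .
\end{equation}
In a sector $|\arg z|\le\theta<\pi/2$ we have $\sigma\simeq|z|$, $\Xi\lesssim|z|$ and $\re X\simeq|X|$. This gives the following consequence of Theorem \ref{thm:asym}, which contains \eqref{real} because $K_t$ is continuous and positive.

\begin{cor}
Fix $\theta<\pi/2$. For $|\arg z|\le\theta$ and $|z|$ small enough, uniformly in $\vp\in[0,\pi]$, one has $K_z(\vp)=\mathcal E_z(\vp)(1+O(|z|))$ and
$$
|K_z(\vp)|\simeq\big(|z|+\pi-\vp\big)^{-(d-\tilde d-1)/2}\,|z|^{-d/2}\,\Big|\exp\Big(-\frac{\vp^2}{4z}\Big)\Big| .
$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $\sigma$ be small, so that $0/1$ is admissible. We may assume $\im z\ge0$ and, by continuity, $0<\vp<\pi$. Here $\Lambda=2\pi\Z$, and $T=\tau_0=0$ since $P$ is odd on $\omega\R$. Thus $\K=\sum_rG_r$ is the sum of the integrals of $g(\psi)P(\psi,\vp)$ over the loops $H(b)$ with $b<0$. The terms $G_0$ and $G_{2\pi}$ correspond to $b=-\vp$ and $b=\vp-2\pi$. Let $G=G_0$ if $\vp\le\pi/2$, and $G=G_0+G_{2\pi}$ otherwise.

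\smallskip
STEP 1. \emph{The main term.} Substitute $w=\psi^2-\vp^2$. The two singular points become $w_0=0$ and $w_1=4\pi\delta$. With the entire function $Y(\xi)=-\cos(\sqrt\xi/2)$, we have $\sin\frac\psi2\,d\psi=2Y'(\vp^2+w)\,dw$ and
$$
x_-=-wk_0(w),\qquad x_+=(w_1-w)k_1(w),\qquad k_i(w)=\frac{Y(\vp^2+w)-Y(\vp^2+w_i)}{w-w_i}.
$$
In particular, $k_0(0)=Y'(\vp^2)=\sin(\vp/2)/4\vp$ and $k_1(0)=\cos(\vp/2)/2\pi\delta$. Both are $\simeq1$, and their ratio is $1+O(w_1)$. Now
$$
G=\kappa z^{-1/2}e^{-\vp^2/4z}\int_\Gamma e^{-w/4z}\,\Phi(x_-,x_+)\,Y'(\vp^2+w)\,dw .
$$
The integrand is holomorphic off the images of the cuts with $b<0$. So we may take for $\Gamma$ the boundary of the $|z|$-neighborhood of the image of the one or two cuts involved. Along the image issuing from $w_i$ we have $\arg(w-w_i)\in[\pi/8,\pi/4]$. Therefore
\begin{equation} \label{w}
|e^{-w/4z}|\lesssim e^{-w_i/4\sigma}e^{-c|w-w_i|/|z|}
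\end{equation}
on the corresponding part of $\Gamma$. The portions where $|w-w_i|$ exceeds a small constant contribute $O(e^{-c/|z|})$, both to this integral and to the model integral below.

The functions $k_0$ and $k_1$ are bounded and bounded away from zero within a fixed distance of $0$ if $\vp\le\pi/2$, and of $[0,w_1]$ if $\vp>\pi/2$. On the rest of $\Gamma$, then, $k_0$, $k_1$ and $Y'$ equal their values at $w=0$ up to factors $1+O(|w|)$. Put $k=k_0(0)^{1-\g}k_1(0)^{L-\g}$. For $j\ge1$ we have $w_1|w|^j|w_1-w|^{L-j}\le|w|(|w|+w_1)^L$. So \eqref{Phi} gives
$$
\big|\Phi(x_-,x_+)Y'-k\,\Phi(-w,w_1-w)\big|\lesssim\frac{|w|\,(|w|+w_1)^L}{|w|^\g|w_1-w|^\g}\lesssim|w|\,|z|^{-\g}(|z|+\delta)^{-\b-1/2}.
$$
By \eqref{w}, replacing $\Phi(x_-,x_+)Y'$ with $k\,\Phi(-w,w_1-w)$ changes $G$ by at most a constant times $(|z|+\delta e^{-\pi\delta/\sigma})F_0$. If $\vp\le\pi/2$, we add the second loop to the model integral, at a cost $O(e^{-c/\sigma}F_0)$.

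In the model integral the two loops may be merged into one surrounding $[0,w_1]$. There $\Phi(-w,w_1-w)=\int((1-p)w_1-w)^{-2\rho-1}dm(p)$. By Hankel's formula and Poisson's integral for $I_\b$, the model integral is a nonzero constant times
$$
z^{-2\rho}\int e^{-2(1-p)X}dm(p)=Cz^{-2\rho}e^{-X}X^{-\b}I_\b(X).
$$
Inserting the value of $k$, we conclude that, with a constant $\kappa_0$ depending only on $\M$,
\begin{equation} \label{main}
G=\kappa_0\,\mathcal E_z(\vp)+O\big((|z|+\delta\wedge\sigma)F_0\big).
\end{equation}

STEP 2. \emph{The other terms.} Assume $\Xi\le1$. We estimate $\K-G$ by summing \eqref{term}. If $\vp\le\pi/2$, this gives
$$
|\K-G|\lesssim(|z|+\vp)^{-(d-1)/2}e^{-\pi\delta/\sigma}F_0\lesssim(\Xi+\sigma)F_0,
$$
as one sees by treating $\vp\le\sigma$ and $\vp>\sigma$ separately. In this range $\mathcal B(X)\simeq1$, so all errors are $O(\sigma+\Xi)|\mathcal E_z|$.

If $\vp>\pi/2$, we get $|\K-G|\lesssim e^{-\pi(2\pi-\delta)/\sigma}F_0$. The exponential is $\lesssim\Xi^2|z|^{d-1}\le|z|$ for $\delta\le\sigma$, and $\lesssim\sigma$ always. So this error is absorbed by that of \eqref{main}. If $|X|\le1$, then $|z|+\delta\wedge\sigma\lesssim\sigma\mathcal B(X)$ by \eqref{B}. If $|X|>1$, then $|z|\lesssim\delta\wedge\sigma$, and the same inequality holds because $\re X=\pi\delta/2\sigma$.

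Since $e^{\rho^2z}=1+O(\sigma)$, we have shown that $K_z=\kappa_0\mathcal E_z(1+O(\sigma+\Xi))$. The classical relation $K_t(0)\sim(4\pi t)^{-d/2}$ forces $\kappa_0=1$. By \eqref{B}, $\mathcal E_z$ has no zeros, so neither has $K_z$ if $\eta_0$ is small.

\smallskip
STEP 3. \emph{Optimality.} Let $\vp\to0$, with $\sigma$ small and no condition on $\Xi$. Step 1 remains valid and gives $G_0=(4\pi z)^{-d/2}(1+O(\sigma))$. By \eqref{P} and \eqref{Phi}, $P(\cdot,0)$ is meromorphic, with poles of order exactly $2\g-1=d$ at the points of $2\pi\Z$. The other loops merge in pairs and yield the residues of $g(\psi)P(\psi,0)$ at $-2\pi,-4\pi,\dots$. The first residue is $\kappa z^{1/2-d}e^{-\pi^2/z}(1+O(|z|))$, and the sum of the others is smaller by a factor $O(e^{-c/\sigma})$. Hence
$$
(4\pi z)^{d/2}K_z(0)=1+O(\sigma)+\kappa z^{-(d-1)/2}e^{-\pi^2/z}\big(1+O(\sigma)\big).
$$
This proves the last assertion of the theorem. Finally, put
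$$
\frac1z=-\frac{2ik}\pi+\frac{d-1}{2\pi^2}\log k+\xi,\qquad k=1,2,\dots
$$
As $k\to\infty$, we have $\sigma\to0$, $\Xi\simeq1$ and $(4\pi z)^{d/2}K_z(0)\to1+\kappa e^{-\pi^2\xi}$, locally uniformly in $\xi\in\C$. The limit has zeros, and Hurwitz's theorem provides the points $z_k$.
\end{proof}

\end{document}
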